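\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\K}{\operatorname{K}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Burn}{\operatorname{Burn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\trf}{\operatorname{trf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\bS}{\mathbb S}
\newcommand{\T}{\mathbb T}
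\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pc}{^{\wedge}_p}

\begin{document}

\title{Determinants of ring spectra and chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A determinant for a commutative ring spectrum $R$ is an infinite loop
map out of the algebraic K-theory $\K(R)$ that is left inverse to the
inclusion of the units. We prove that $R$ can have a determinant only if
its Morava K-theories $K(n)_*R$ vanish for all $n\geq 2$. This remains
true if one asks only for a power of the determinant, defined on an
arbitrarily highly connected cover of $\K(R)$. The obstruction is a
Brauer relation among units which holds in the K-theory of every ring
spectrum. In the other direction, we show that for a connected infinite
loop space $G$ the reduced units of $\Sigma^\infty_+G$ split off
Waldhausen's $A(BG)$ as a $p$-complete space. If $G$ has finite type, all
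of its reduced stable homotopy is therefore a direct summand of
$\pi_{*+1}A(BG)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring spectrum, with space of units
$GL_1(R)=\Omega^\infty gl_1(R)$. A unit is an invertible $1\times 1$
matrix, and this defines a map
\[
u\colon BGL_1(R)\to\Omega^\infty\K(R).
\]
Over a discrete or simplicial commutative ring, the top exterior power
takes direct sums to tensor products. It therefore defines a map of
spectra, the determinant, which is left inverse to $u$. For ring spectra,
Schlichtkrull \cite{S} used the trace as a substitute. Extending a
theorem of B\"okstedt and Waldhausen for the sphere \cite{BW}, he showed
that the composite of $u$ with
$\Omega^\infty\K(R)\to\Omega^\infty\THH(R)\to\Omega^\infty R$ is
multiplication by the Hopf map $\eta$. In this paper we return to the
determinant itself and ask which ring spectra can have one.

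Two obstructions are known. Waldhausen \cite{W1} showed that for the
sphere spectrum $u$ is not injective on homotopy groups, because of
classes in the image of $J$. Ausoni, Dundas and Rognes \cite{ADR} showed
that $ku$ has no determinant, because of a divisibility by two in
$\K_3(ku)$. The first obstruction disappears when $R$ is complex
oriented. The second concerns a single homotopy group, and Kragh
\cite{Kr} recovered a determinant gerbe by passing to oriented 2-vector
bundles. It is thus reasonable to hope that $MU$ or Morava E-theory has a
determinant once enough orientation data is supplied, or at least that
some power of a determinant exists. The following definition allows for
both possibilities.

\begin{definition}\label{def:det}
Let $p$ be a prime, $q$ an integer and $m\geq 1$. A \emph{determinant at
$p$, of degree $q$ and above dimension $m$}, is a map of spectra
\[
D\colon\tau_{\geq m}\Sigma^{-1}\K(R)\to(\tau_{\geq m}gl_1(R))\pc
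\]
such that the map of spaces $\Omega^\infty D\circ\Omega u$, defined on
$\Omega^\infty\tau_{\geq m}gl_1(R)$, is homotopic to $q$ times the
completion map.
\end{definition}

A determinant in the usual sense gives one of degree $1$, at every prime
and above every dimension. Our main result is that even the weak notion
is confined to chromatic height at most one.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring spectrum, and suppose that $K(n)_*R\neq0$
for some $n\geq2$ at the prime $p$. Then $R$ has no determinant at $p$,
of any non-zero degree, above any dimension.
\end{theorem}

By group completion this has the following consequence.

\begin{corollary}
For $R$ as in Theorem \ref{thm:main} there are no top exterior powers.
That is, there is no symmetric monoidal functor from finitely generated
free $R$-modules and equivalences, under direct sum, to invertible
$R$-modules, under smash product, which on modules of rank one is smash
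product with a fixed invertible module. \qed
\end{corollary}

\begin{example}
The theorem applies to $MU$, $MSO$, $MString$ and $tmf$, and to the
Morava E-theories of height at least two. By redshift \cite{BSY} it also
applies to $R=\K(ko)$ and $R=\K(ku)$, the spectra that relate algebraic
K-theory to elliptic cohomology in \cite{BDR}. So no orientation
condition that amounts to passing to a connected cover will produce a
determinant on $\K(\K(ku))$.
\end{example}

The obstruction comes from a relation in K-theory which does not require
commutativity. Given a finite group $G$, a connected based space $Y$ and
a reduced cohomology class $x\in R^0(Y)$, let
$t_G(x)\in R^0(Y\wedge BG_+)$ be the transfer of $x$ from the trivial
subgroup. Then $1+t_G(x)$ is a family of units, and it has a class
\[
[1+t_G(x)]\in\K(R)^{-1}(Y\wedge BG_+).
\]
This group is a module over the Burnside ring $\Burn(G)$.

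\begin{theorem}\label{thm:induction}
Let $R$ be a ring spectrum and $G$ a finite $p$-group. After
$p$-completing $\K(R)$, the class $[1+t_G(x)]$ is a sum of transfers from
cyclic subgroups. If $\theta\in\Burn(G)$ restricts to zero on all cyclic
subgroups, then $\theta\cdot[1+t_G(x)]=0$ before completion.
\end{theorem}

For $H=C_p\times C_p$ the classical Brauer relation gives
\begin{equation}\label{eq:brauer}
p\,[1+t_H(x)]+\trf_1^H[1+p^2x]=\sum_{|C|=p}\trf_C^H[1+p\,t_C(x)],
\end{equation}
where the sum is over the $p+1$ subgroups of order $p$. A determinant
would turn \eqref{eq:brauer} into an identity between norms of units in
$R$-cohomology. We shall see that this identity is false as soon as $R$
has height two or more.

It is essential here that a determinant is a map of spectra. If one asks
only for a map of spaces, there are large classes of ring spectra for
which the units do split off. Let $G$ now be a connected infinite loop
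space and let $R=\Sigma^\infty_+G$, so that $\K(R)=A(BG)$. We write
$\widetilde{GL}_1(R)$ and $\widetilde A(BG)$ for the fibres over
$GL_1(\bS)$ and $A(*)$.

\begin{theorem}\label{thm:split}
For every connected infinite loop space $G$ and every prime $p$, the map
\[
u\colon B\widetilde{GL}_1(\Sigma^\infty_+G)\to
\Omega^\infty\widetilde A(BG)
\]
has a natural left inverse after $p$-completion. For $G=SL_1(\bS)$, no
left inverse is an infinite loop map.
\end{theorem}

\begin{corollary}\label{cor:split}
If $G$ is a connected infinite loop space of finite type, then the
homomorphism $\widetilde\pi^s_{i-1}(G)\to\pi_iA(BG)$ induced by $u$ is
the inclusion of a direct summand for all $i$.
\end{corollary}

For these ring spectra, the method of \cite{S} detects the classes that
are not annihilated by $\eta$. The corollary detects all reduced classes.

\begin{remark}
Theorem \ref{thm:main} gives a necessary condition, not a classification.
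The elements $\theta$ in Theorem \ref{thm:induction} vanish in complex
K-theory, and we do not decide which ring spectra of height one have a
determinant. Nor do we decide whether $u$ splits as a map of spaces, on
some connected cover, for $MU$ or for Morava E-theory.
\end{remark}

The proof of Theorem \ref{thm:main} has two parts. First, the K-theory of
a free ring spectrum is indexed by cyclic words in the generators, by
work of Carlsson, Cohen, Goodwillie and Hsiang \cite{CCGH}, \cite{BCC}.
If a group permutes the generators freely, then the stabilizer of each
cyclic word is cyclic, and this gives Theorem \ref{thm:induction}.
Second, we construct a unit in stable cohomotopy whose norms violate
\eqref{eq:brauer}, and we detect the violation with the characters of
Hopkins, Kuhn and Ravenel \cite{HKR}. The use of non-cyclic abelian
groups to tell height two from height one is theirs, and alternating
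products of norms of the kind that we meet also occur in Rezk's formula
for the logarithm \cite{R}. The left inverse in Theorem \ref{thm:split}
comes from the cyclotomic trace of B\"okstedt, Hsiang and Madsen
\cite{BHM}. One of its components is an analogue of the integral
logarithm of Oliver and Taylor \cite{O}.

In Section \ref{sec:norms} we recall what we need about transfers and
norms. Theorem \ref{thm:induction} is proved in Section
\ref{sec:induction}, and Theorem \ref{thm:main} in Section
\ref{sec:height}, where we also record an obstruction in characteristic
$p$. Section \ref{sec:grouprings} treats spherical group rings.

\subsection{Notation and conventions}
We work in the $\infty$-categories of based spaces and spectra. Ring
spectrum means $E_1$-ring spectrum, and commutative means $E_\infty$. An
object is $m$-connective if its homotopy groups vanish below dimension
$m$. For a spectrum $Z$ and a based space $W$, the group $Z^*(W)$ is
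always reduced cohomology. If $W$ is $m$-connective, then
$(\tau_{\geq m}Z)^0(W)=Z^0(W)$. A $G$-spectrum is a spectrum with a
$G$-action in the Borel sense, and $\T$ is the circle group.

The spectrum $\K(R)$ is the group completion of
$\coprod_{k\geq0}BGL_k(R)$. It depends only on the connective cover of
$R$. It maps to the K-theory of perfect $R$-modules compatibly with $u$,
so Theorem \ref{thm:main} holds for that version as well. We translate
$u$ to the base point component. For a based map $v\colon W\to GL_1(R)$
we put $[v]=\Omega u\circ v\in\K(R)^{-1}(W)$.

\section{Transfers and norms of units}\label{sec:norms}

\subsection{The action of the Burnside ring}
Let $G$ be a finite group, $Y$ a based space and $Z$ a spectrum. An
element of $Z^0(Y\wedge BG_+)$ is a homotopy class of $G$-maps
$\Sigma^\infty Y\to Z$, where both sides have the trivial action. For
each subgroup $C$ there are restriction and transfer homomorphisms,
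natural with respect to maps of spectra in $Z$. The ring homomorphism
$\Burn(G)\to\bS^0(BG_+)$ makes $Z^0(Y\wedge BG_+)$ a module, and
\begin{equation}\label{eq:frobenius}
[G/C]\cdot z=\trf_C^G\res_C^G(z),\qquad
\theta\cdot\trf_C^G(z')=\trf_C^G(\res^G_C(\theta)\cdot z').
\end{equation}

Induction and coinduction agree for $G$-spectra. Hence a $G$-map
$\Sigma^\infty Y\to Z$ that factors through an induced spectrum
$\Ind_C^GM$ is the transfer of a composite of $C$-maps
$\Sigma^\infty Y\to M\to Z$.

For a subgroup $L$, let $\#_L\colon\Burn(G)\to\Z$ be the ring
homomorphism that counts $L$-fixed points. We call $\#_L\theta$ the mark
of $\theta$ at $L$. An element of the Burnside ring is determined by its
marks \cite{tD}. For $H=C_p\times C_p$ we put
\begin{equation}\label{eq:theta}
\theta_H=p\,[H/H]-\sum_{|C|=p}[H/C]+[H/1].
\end{equation}
Its mark at $H$ is $p$, and its other marks are zero. In particular it
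restricts to zero on every cyclic subgroup.

\subsection{Norms}
Let $R$ be commutative. The group $gl_1(R)^0(BG_+)$ is the group of units
in the ring $R^0(BG_+)$, and we write it multiplicatively. The infinite
loop structure of $GL_1(R)$ comes from the product in $R$, so the
transfer in $gl_1(R)$-cohomology is the multiplicative norm $N_C^G$.

For the sphere spectrum, the norm is compatible with multiplicative
induction in the Burnside ring. On finite $G$-sets this holds because
$\Omega^\infty\bS$ is the group completion of the bipermutative category
of finite sets \cite{MQR}. It then holds on virtual $G$-sets because both
operations are polynomial maps.

\begin{lemma}\label{lem:marks}
Let $w\in\Burn(G)$ map to a unit in $\bS^0(BG_+)$, and let $G'$ be a
subgroup of $G$. Then $[G/G']\cdot w$, formed in $gl_1(\bS)^0(BG_+)$, is
the image of an element $w'\in\Burn(G)$ such that
\[
\#_\Gamma w'=\#_{\Gamma\cap G'}\,w
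\]
for every subgroup $\Gamma$ that acts transitively on $G/G'$.
\end{lemma}

\begin{proof}
Take $w'=N_{G'}^G\res_{G'}^G(w)$. If $w$ is a $G$-set $X$, then $w'$ is
the $G$-set $\Map(G/G',X)$. Its $\Gamma$-fixed points are the
$\Gamma$-maps $\Gamma/(\Gamma\cap G')\to X$, which gives the formula.
Both sides of the formula are polynomial in $w$, so it holds in general.
\end{proof}

\section{Cyclic induction for units}\label{sec:induction}

\subsection{K-theory of free ring spectra}
For a connected based space $X$, let
\[
F(X)=\bigvee_{j\geq0}\Sigma^\infty X^{\wedge j}
\]
be the free ring spectrum on $\Sigma^\infty X$. It is augmented over
$\bS$, and a tilde denotes the fibre of the map induced by the
augmentation. The next result is from \cite{CCGH} and \cite{BCC}. We
recall a proof, since we need it to be coherently natural in $X$.

\begin{proposition}\label{prop:free}
There is a natural equivalence of functors on connected based spaces
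\[
\Sigma^{-1}\widetilde\K(F(X))\pc\simeq
\Big(\bigvee_{j\geq1}\Sigma^\infty(X^{\wedge j})_{hC_j}\Big)\pc .
\]
\end{proposition}

\begin{proof}
We $p$-complete throughout. The augmentation ideal of $F(X)$ is
$1$-connective, so $\widetilde\K(F(X))\simeq\widetilde\TC(F(X))$ by the
theorem of Dundas, Goodwillie and McCarthy \cite{DGM}.

The ring $F(X)$ is the suspension spectrum of a based monoid. Its
topological Hochschild homology is the suspension spectrum of the based
cyclic bar construction \cite{HM}, so that
\[
M:=\widetilde\THH(F(X))\simeq
\bigvee_{j\geq1}\Sigma^\infty\,\T_+\wedge_{C_j}X^{\wedge j}.
\]
The cyclotomic Frobenius lifts to a natural equivariant map
$\widetilde\varphi\colon M\to M^{hC_p}$. This lift is induced by diagonal
maps, and it takes the $j$th summand to the $pj$th. By
\cite[Corollary 1.5]{NS}, $\widetilde\TC(F(X))$ is therefore the fibre of
\[
\can\circ(1-\widetilde\varphi)\colon M^{h\T}\to M^{t\T}.
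\]

The $j$th summand of $M$ is $j$-connective, so the wedge is also a
product. With respect to this product $1-\widetilde\varphi$ is triangular
with identities on the diagonal, and hence it is an equivalence. We
conclude that $\widetilde\TC(F(X))$ is naturally equivalent to the fibre
of $\can$. This fibre is $\Sigma M_{h\T}$, as required.
\end{proof}

\begin{lemma}\label{lem:necklace}
Let $G$ be a finite group and $Y$ a connected based space, and let $G$
act on $X=G_+\wedge Y$ by left multiplication. Then the $G$-spectrum
$\widetilde\K(F(X))\pc$ is a finite wedge of spectra induced from cyclic
subgroups.
\end{lemma}

\begin{proof}
The space $X^{\wedge j}$ is a wedge of copies of $Y^{\wedge j}$, indexed
by the set $G^j$ of words of length $j$. Thus $(X^{\wedge j})_{hC_j}$ is a
wedge indexed by the orbits $\nu\subseteq G^j$ of the rotation action of
$C_j$. The group $G$ permutes these summands, and the wedge over the
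$G$-orbit of $\nu$ is induced from the stabilizer $G_\nu$.

Since $G$ acts freely on words, $G_\nu$ acts freely on the set $\nu$. This
action commutes with the transitive action of $C_j$. It follows that
$G_\nu$ embeds in the automorphism group of the transitive $C_j$-set
$\nu$, which is cyclic.

We now collect the summands in Proposition \ref{prop:free}, for all $j$,
according to the conjugacy class of $G_\nu$. This gives a finite wedge of
spectra induced from cyclic subgroups. Finite wedges and induction
commute with $p$-completion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:induction}}
Let $X=G_+\wedge Y$. The composite
\[
\Sigma^\infty X\longrightarrow\Sigma^\infty Y
\stackrel{x}{\longrightarrow}R
\]
is a $G$-map for the trivial action on $R$, so it extends to a
$G$-equivariant ring map $f\colon F(X)\to R$. Since $\Sigma^\infty X$ is
coinduced, there is also a diagonal $G$-map
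$\Delta\colon\Sigma^\infty Y\to\Sigma^\infty X$. The composite
$f\circ\Delta$ represents $t_G(x)$.

The augmentation ideal of $F(X)$ is $1$-connective, so $1+\Delta$ is a
$G$-map from $Y$ to the fibre of $GL_1(F(X))\to GL_1(\bS)$. By naturality
of $u$, the class $[1+t_G(x)]$ is represented by the composite of
$G$-maps
\[
\Sigma^\infty Y\xrightarrow{\ [1+\Delta]\ }
\Sigma^{-1}\widetilde\K(F(X))\xrightarrow{\ f_*\ }\Sigma^{-1}\K(R).
\]
After $p$-completion the middle term is a finite wedge of spectra induced
from cyclic subgroups, by Lemma \ref{lem:necklace}. This proves the first
assertion.

If $\theta$ restricts to zero on all cyclic subgroups, then
\eqref{eq:frobenius} shows that $\theta\cdot[1+t_G(x)]$ vanishes after
$p$-completion. This class restricts to zero on the trivial subgroup, so
it lies in the direct summand $\K(R)^{-1}(Y\wedge BG)$. Since $G$ is a
$p$-group, $\Sigma^\infty BG$ becomes contractible when $p$ is inverted.
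The summand is therefore unchanged when $\K(R)$ is $p$-completed, and the
second assertion follows. \qed

\medskip
Taking $\theta=\theta_H$ gives \eqref{eq:brauer}, because $t_H(x)$
restricts to $p\,t_C(x)$ on a subgroup $C$ of order $p$ and to $p^2x$ on
the trivial subgroup.

\section{The height of a ring spectrum with a determinant}
\label{sec:height}

In this section $H=C_p\times C_p$, and $E$ is a Morava E-theory of height
$n\geq2$ at $p$.

\subsection{Characters}
By \cite[Section 6]{HKR} there is a faithfully flat
$\pi_0E\otimes\Q$-algebra $C_0$ with the following property. For a finite
group $G$, each continuous homomorphism $\gamma\colon\Z_p^n\to G$
determines a homomorphism of $\pi_0E$-algebras $E^0(BG_+)\to C_0$. By the
formula for transfers \cite[Theorem D]{HKR}, it takes the class of
$w\in\Burn(G)$ to the integer $\#_{\gamma(\Z_p^n)}w$.

\begin{lemma}\label{lem:characters}
Let $R'$ be a non-zero $K(n)$-local commutative $E$-algebra. Let $G$ be a
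finite abelian $p$-group and $\Gamma$ a subgroup generated by two
elements. Then there are a non-zero $\Q$-algebra $C$ and a ring
homomorphism $R'^{\,0}(BG_+)\to C$ that takes the class of each
$w\in\Burn(G)$ to $\#_\Gamma w$.
\end{lemma}

\begin{proof}
The $E$-module $L_{K(n)}(E\wedge BG_+)$ is finite free on generators of
even degree, by \cite{HKR} and \cite[Proposition 8.4]{HS}. Therefore
\[
R'^{\,0}(BG_+)\cong\pi_0R'\otimes_{\pi_0E}E^0(BG_+).
\]
Since $n\geq2$, there is a homomorphism $\gamma\colon\Z_p^n\to G$ with
image $\Gamma$. We put $C=\pi_0R'\otimes_{\pi_0E}C_0$ and use the
character associated to $\gamma$.

A rationally trivial commutative ring spectrum is $K(n)$-acyclic, by the
theorem of Mathew, Naumann and Noel \cite{MNN}. Hence
$\pi_0R'\otimes\Q\neq0$, and $C\neq0$ by faithful flatness.
\end{proof}

\subsection{A unit that violates the Brauer relation}
A single class in stable cohomotopy will serve for all ring spectra.

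\begin{proposition}\label{prop:unit}
For each $m\geq1$ there are an $m$-connective based space $Y$ and a class
$x\in\bS^0(Y)$ with the following property. The element
\[
\omega=\theta_H\cdot(1+t_H(x))\in gl_1(\bS)^0(Y\wedge BH_+)
\]
maps to an element of infinite order in $gl_1(R')^0(Y\wedge BH_+)$, for
every non-zero $K(n)$-local commutative $E$-algebra $R'$.
\end{proposition}

\begin{proof}
Let $P=\Z/p^2\times\Z/p^2$ and $P_0=pP$. Both $P_0$ and $P/P_0$ are
isomorphic to $H$. Let $\xi\in\Burn(P)$ be induced from the element
\eqref{eq:theta} of $\Burn(P_0)$. Then $\#_{P_0}\xi=p^3$, and all other
marks of $\xi$ are zero.

Choose a complex character of $P$ that is non-trivial on $P_0$. Let $L$
be its kernel and let $V$ be the sum of $m$ copies of it. Since $L$ does
not contain $P_0$, the restriction of $\xi$ to $L$ is zero. The unit
sphere $S(V)$ is a finite $P$-CW complex of dimension $2m-1$, all of whose
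cells have isotropy group $L$. The class $\xi$ thus vanishes on the
$0$-skeleton, and multiplication by $\xi$ raises the skeletal filtration.
It follows that $\xi^{2m}$ maps to zero in $\bS^0((S(V)_{hP})_+)$. Put
$Y=(S^V)_{hP}$, which is $2m$-connective. The cofibration sequence
\[
(S(V)_{hP})_+\longrightarrow BP_+\stackrel{i}{\longrightarrow}Y
\]
gives a class $x\in\bS^0(Y)$ such that $i^*x=\xi^{2m}$.

It suffices to show that $i^*\omega$ has an image of infinite order. Let
$G=P\times H$. The unit $i^*(1+t_H(x))$ is the image of
\[
w=1+\xi^{2m}\times[H/1]\in\Burn(G).
\]
A subgroup of $G$ that is not contained in $P\times1$ has no fixed points
on $H/1$, so the mark of $w$ at such a subgroup is $1$. On the other hand,
\[
\#_{P_0\times1}\,w=1+p^{6m+2}.
\]

Let $\Gamma\subseteq G$ be the graph of a surjection $P\to H$ with kernel
$P_0$. It is generated by two elements, and it acts transitively on
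$G/(P\times C)=H/C$ for every subgroup $C$ of $H$. If $C\neq1$, then
$\Gamma\cap(P\times C)$ maps onto $C$, so it is not contained in
$P\times1$. If $C=1$, then this intersection is $P_0\times1$. By Lemma
\ref{lem:marks}, the unit $[H/C]\cdot w$ is represented by an element of
$\Burn(G)$ whose mark at $\Gamma$ is
\[
1\quad\text{if }C\neq1,\qquad\qquad 1+p^{6m+2}\quad\text{if }C=1.
\]
The coefficient of $[H/1]$ in $\theta_H$ is $1$. Hence the ring
homomorphism of Lemma \ref{lem:characters} takes the image of $i^*\omega$
to $1+p^{6m+2}$. This is not a root of unity in any non-zero
$\Q$-algebra.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $D$ is a determinant at $p$, of degree $q\neq0$ and above
dimension $m$. Let $R'=L_{K(n)}(E\wedge R)$. This is non-zero by the
K\"unneth formula for $K(n)$. The spectrum $\tau_{\geq m}gl_1(R')$ has the
same homotopy groups as $R'$ in dimensions $\geq m$, so it is
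$p$-complete. Composing $D$ with the map induced by $R\to R'$ therefore
gives a map of spectra
\[
D'\colon\tau_{\geq m}\Sigma^{-1}\K(R)\to gl_1(R').
\]

Let $Y$ and $x$ be as in Proposition \ref{prop:unit}, let
$W=Y\wedge BH_+$, and let $v\colon W\to GL_1(R)$ be the image of
$1+t_H(x)$. The space $W$ is $m$-connective, so $v$ and $[v]$ lift
uniquely to the $m$-connective covers. By Definition \ref{def:det},
$D'[v]$ is the image of $v^q$ in $gl_1(R')^0(W)$.

Since $D'$ is a map of spectra, it commutes with the action of
$\Burn(H)$. Thus $D'(\theta_H\cdot[v])$ is the image of $\omega^q$. But
$\theta_H\cdot[v]=0$ by Theorem \ref{thm:induction}, while the image of
$\omega$ has infinite order. This is a contradiction. \qed

\subsection{Characteristic $p$}
Algebras over $H\F_p$ are $K(n)$-acyclic, so Theorem \ref{thm:main} says
nothing about them. They satisfy a simpler relation, which already
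involves the group $C_p$.

\begin{proposition}
Let $R$ be a commutative $H\F_p$-algebra with a determinant at $p$, of
degree prime to $p$ and above dimension $m$. Then all Dyer--Lashof
operations vanish on $\pi_kR$ for $k\geq m$. In particular $x^p=0$ for
$x\in\pi_kR$.
\end{proposition}

\begin{proof}
The spectrum $(\tau_{\geq m}\Sigma^{-1}\K(R))\pc$ is a module over
$\K(\F_p)\pc$, which is $H\Z_p$ by Quillen's theorem \cite{Q}. The
element $[C_p/1]-p$ of $\Burn(C_p)$ therefore acts as zero on its
cohomology groups. The spectrum $\tau_{\geq m}gl_1(R)$ is $p$-complete,
so applying the determinant to the class of $1+x$ gives
\[
N_1^{C_p}(1+x)^q=(1+x)^{pq}=1
\]
over $S^k\wedge BC_{p+}$, where $q$ is the degree.

The norm is additive modulo transfers \cite[VIII.1]{BMMS}. Transfers from
the trivial subgroup vanish here, because $\trf_1^{C_p}(1)=0$ in
$H^0(BC_p;\F_p)$. Products vanish in the reduced cohomology of a
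suspension, so we obtain $q\,N_1^{C_p}(x)=0$, and hence $N_1^{C_p}(x)=0$.

This last class is the composite of the diagonal
$S^k\wedge BC_{p+}\to((S^k)^{\wedge p})_{hC_p}$ with the extended power of
$x$. In mod $p$ cohomology the diagonal is multiplication by an Euler
class that is not a zero divisor, so it is surjective in mod $p$
homology. The extended power of $x$ thus induces the zero map from mod
$p$ homology to $\pi_*R$, which is the claim.
\end{proof}

For example $\THH(\F_p)$, whose homotopy ring is polynomial on a class of
degree two, has no determinant.

\section{Units of spherical group rings}\label{sec:grouprings}

Let $g$ be a $1$-connective spectrum, and put $G=\Omega^\infty g$ and
$R=\Sigma^\infty_+G$. The augmentation ideal of $R$ is
$I=\Sigma^\infty G$, and $y\mapsto1+y$ identifies $\Omega^\infty I$ with
$\widetilde{GL}_1(R)$. Let $I_2$ be the fibre of the counit $I\to g$. We
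regard all of these objects as functors of $g$.

\subsection{Two maps out of $A(BG)$}
There is a natural equivalence $\THH(R)\simeq\Sigma^\infty_+LBG$, where
$L$ denotes the free loop space. For any group-like monoid $G$, the trace
$\tr\colon\K(R)\to\THH(R)$ restricts on $BG\to BGL_1(R)$ to the inclusion
of the constant loops; see \cite[Sections 3 and 4]{S}. Our first map is
\[
a\colon\widetilde A(BG)\stackrel{\tr}{\longrightarrow}\Sigma^\infty LBG
\longrightarrow\Sigma^\infty BG\longrightarrow\Sigma g,
\]
given by evaluation at the base point of the circle, followed by the
counit. Waldhausen \cite{W2} proved that the linearization of the functor
$X\mapsto\widetilde A(X)$ is $\Sigma^\infty X$. It follows that $a$
exhibits $\Sigma g$ as the linearization of $g\mapsto\widetilde A(BG)$.

Let $\varphi$ be the self-map of $LBG$ given by precomposition with the
degree $p$ map of the circle. By \cite[Theorem 5.17]{BHM}, see also
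\cite[Theorem IV.3.6]{NS}, the cyclotomic trace provides a natural map
$\lambda\colon\K(R)\to(\Sigma\THH(R)_{h\T})\pc$ such that
\begin{equation}\label{eq:bhm}
\trf\circ\lambda\simeq(1-\varphi)\circ\tr
\end{equation}
after $p$-completion. Here $\trf\colon\Sigma\THH(R)_{h\T}\to\THH(R)$ is
the circle transfer. Its composite with the projection to homotopy orbits
is Connes' operator $d$.

Since $R$ is commutative, the retraction $\THH(R)\to R$ is equivariant for
the trivial action on $R$ \cite{MSV}. It therefore induces
$\varepsilon\colon\THH(R)_{h\T}\to R$. Our second map is the reduced part
of $\Sigma\varepsilon\circ\lambda$,
\[
b\colon\widetilde A(BG)\to(\Sigma I)\pc .
\]

\subsection{A rational calculation}
Signs will play no role, and we fix the orientation of $\T$ so that the
following lemma holds as stated.

\begin{lemma}\label{lem:dlog}
For a ring spectrum $B$ and $y\in\pi_jB$ with $j\geq2$, the trace of
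$[1+y]\in\K_{j+1}(B)$ is $dy$ modulo torsion.
\end{lemma}

\begin{proof}
The free ring spectrum on a class of degree $j$ is
$\Sigma^\infty_+\Omega S^{j+1}$. By naturality we may take this for $B$,
with $1+y$ the canonical map $S^j\to\Omega S^{j+1}\to GL_1(B)$. The trace
of $[1+y]$ is then the class of the constant loops
$S^{j+1}\to LS^{j+1}$.

Since $j\geq2$, the group $H_{j+1}(LS^{j+1};\Q)$ is one-dimensional, and
it is detected by evaluation $LS^{j+1}\to S^{j+1}$. Both the constant
loops and $dy$ evaluate to the fundamental class.
\end{proof}

Now take $g=S^2$. Then $\pi_*R\otimes\Q=\Q[t]$, where $t$ is the class of
$S^2\to G$, and $\pi_*I\otimes\Q$ is spanned by the powers $t^k$ with
$k\geq1$.

\begin{lemma}\label{lem:rational}
For $g=S^2$, the class $a[1+t]$ is a generator of $\pi_3\Sigma g$, and
\[
b[1+t^k]=\pm(1-p^{k-1})\,\Sigma t^k
\]
in $\pi_{2k+1}(\Sigma I)\otimes\Q_p$, for all $k\geq1$.
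\end{lemma}

\begin{proof}
We have $H_*(LBG;\Q)=\Q[t]\otimes\Lambda(s)$, where $s$ is the class of
the constant loops $S^3\to BG\to LBG$. The trace of $[1+t]$ is $s$, which
gives the first statement. By Lemma \ref{lem:dlog} we also have $dt=s$.
The operator $d$ is a derivation, so $d(t^k)=kt^{k-1}s$.

It follows that $d$ is exact on reduced homology. In the homotopy orbit
spectral sequence the first differential is $d$, so the reduced part of
$\pi_*\THH(R)_{h\T}\otimes\Q$ has the images of the $t^k$, $k\geq1$, as a
basis. The map $\varepsilon$ takes the image of $t^k$ to $t^k$, and the
transfer takes it to $d(t^k)\neq0$.

The map $\varphi$ is multiplicative, fixes the constant loops, and is the
$p$th power map on $G=\Omega BG$. Thus $\varphi(t)=pt$ and
$\varphi(s)=s$. By \eqref{eq:bhm} and Lemma \ref{lem:dlog},
\[
\trf\,\lambda[1+t^k]=(1-\varphi)(kt^{k-1}s)=(1-p^{k-1})\,d(t^k).
\]
This determines $\lambda[1+t^k]$ and proves the second statement.
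\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
We first lift $b$ to $I_2$. The composite of $b$ with
$(\Sigma I)\pc\to(\Sigma g)\pc$ is a natural transformation to a linear
functor, so it factors through the linearization $a$. A natural
transformation $\Sigma g\to(\Sigma g)\pc$ is homotopic to multiplication
by a $p$-adic integer. Evaluating on $[1+t]$ and using Lemma
\ref{lem:rational} with $k=1$, we see that this integer is zero. Thus $b$
lifts to a natural map $\widetilde b$ with values in $(\Sigma I_2)\pc$.

We claim that the composite
\begin{equation}\label{eq:composite}
B\widetilde{GL}_1(R)\stackrel{u}{\longrightarrow}
\Omega^\infty\widetilde A(BG)\xrightarrow{\ (a,\widetilde b)\ }
\Omega^\infty(\Sigma g\vee\Sigma I_2)\pc
\end{equation}
is a $p$-adic equivalence. This gives the required natural left inverse.
Both ends of \eqref{eq:composite} are simply connected, so it suffices to
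consider the looped map
\[
\Psi\colon\Omega^\infty I\to\Omega^\infty(g\vee I_2)\pc .
\]

The functor $I=\Sigma^\infty\Omega^\infty g$ has a Taylor tower with
layers $(g^{\wedge k})_{h\Sigma_k}$ for $k\geq1$, and this tower
converges for $1$-connective $g$ \cite{AK}. The first layer is the
counit. Hence $g\vee I_2$ has a convergent Taylor tower with the same
layers. The $k$th layer is $k$-connective, so the towers still converge
after $p$-completion.

By the classification of homogeneous functors \cite{G}, the map induced
by $\Psi$ on the $k$th layers comes from a $\Sigma_k$-equivariant
transformation of multilinear functors
\[
g_1\wedge\dots\wedge g_k\to(g_1\wedge\dots\wedge g_k)\pc .
\]
Forgetting the action, this is multiplication by a $p$-adic integer
$c_k$. If $c_k$ is a unit, then the transformation is a $p$-adic
equivalence, and so is the induced map on homotopy orbits.

To find $c_k$ we take $g=S^2$. The $k$th layer is then rationally a
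sphere of dimension $2k$, so $c_k$ can be read off from the effect of
$\Psi$ on $\pi_{2k}\otimes\Q$. Lemma \ref{lem:rational} gives
\[
c_1=\pm1,\qquad c_k=\pm(1-p^{k-1})\quad\text{for }k\geq2.
\]
These are all $p$-adic units. Thus $\Psi$ is a $p$-adic equivalence on
every layer, and the claim follows by convergence.

It remains to consider $G=SL_1(\bS)$, the identity component of
$GL_1(\bS)$. Its inclusion in $GL_1(\bS)$ is adjoint to a map of
commutative ring spectra $\rho\colon R\to\bS$. Let $Y$ and $x$ be as in
Proposition \ref{prop:unit}, with $m=1$ and $n=2$. The map
$1+x\colon Y\to G$ defines a class $\widetilde x\in I^0(Y)$ with
$\rho(\widetilde x)=x$. By Theorem \ref{thm:induction} the class
$[1+t_H(\widetilde x)]$ is annihilated by $\theta_H$, and it lies in the
cohomology of the summand $\widetilde A(BG)$.

If $u$ had a left inverse that was an infinite loop map, then $\theta_H$
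would annihilate $1+t_H(\widetilde x)$ in the cohomology of the
$p$-completed reduced units. Composing with $\rho$ and the unit map
$\bS\to E$, we would find that $\omega$ maps to $1$ in
$gl_1(E)^0(Y\wedge BH_+)$. This contradicts Proposition \ref{prop:unit}.
\qed

\begin{proof}[Proof of Corollary \ref{cor:split}]
The groups $\widetilde\pi^s_{i-1}(G)$ are finitely generated, and so are
the groups $\pi_iA(BG)$, by a theorem of Dwyer \cite{D}. Theorem
\ref{thm:split} shows that the homomorphism in question is split
injective after tensoring with $\Z_p$, for every prime $p$. A
homomorphism of finitely generated abelian groups with this property is
split injective.
\end{proof}

\begin{remark}
The equivalence \eqref{eq:composite} also compares the two deloopings of
$\Omega^\infty I$. After $p$-completion, the classifying space of the
multiplicative group $1+\Omega^\infty I$ is the product of $BG$ and the
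additive delooping of $\Omega^\infty I_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK}
S.~T. Ahearn and N.~J. Kuhn, \emph{Product and other fine structure in
polynomial resolutions of mapping spaces}, Algebr. Geom. Topol.
\textbf{2} (2002), 591--647.

\bibitem{ADR}
C. Ausoni, B.~I. Dundas and J. Rognes, \emph{Divisibility of the Dirac
magnetic monopole as a two-vector bundle over the three-sphere}, Doc.
Math. \textbf{13} (2008), 795--801.

\bibitem{BDR}
N.~A. Baas, B.~I. Dundas and J. Rognes, \emph{Two-vector bundles and
forms of elliptic cohomology}, in: Topology, geometry and quantum field
theory, London Math. Soc. Lecture Note Ser. 308 (2004), 18--45.

\bibitem{BCC}
M. B\"okstedt, G. Carlsson, R. Cohen, T. Goodwillie, W.~C. Hsiang and
I. Madsen, \emph{On the algebraic K-theory of simply connected spaces},
Duke Math. J. \textbf{84} (1996), 541--563.

\bibitem{BHM}
M. B\"okstedt, W.~C. Hsiang and I. Madsen, \emph{The cyclotomic trace and
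algebraic K-theory of spaces}, Invent. Math. \textbf{111} (1993),
465--539.

\bibitem{BW}
M. B\"okstedt and F. Waldhausen, \emph{The map $BSG\to A(*)\to QS^0$},
in: Algebraic topology and algebraic K-theory, Ann. of Math. Stud. 113
(1987), 418--431.

\bibitem{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure and M. Steinberger,
\emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in
Math. 1176, Springer, 1986.

\bibitem{BSY}
R. Burklund, T.~M. Schlank and A. Yuan, \emph{The chromatic
Nullstellensatz}, arXiv:2207.09929.

\bibitem{CCGH}
G. Carlsson, R. Cohen, T. Goodwillie and W.~C. Hsiang, \emph{The free
loop space and the algebraic K-theory of spaces}, K-Theory \textbf{1}
(1987), 53--82.

\bibitem{tD}
T. tom Dieck, \emph{Transformation groups and representation theory},
Lecture Notes in Math. 766, Springer, 1979.

\bibitem{DGM}
B.~I. Dundas, T.~G. Goodwillie and R. McCarthy, \emph{The local structure
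of algebraic K-theory}, Algebra and Applications 18, Springer, 2013.

\bibitem{D}
W.~G. Dwyer, \emph{Twisted homological stability for general linear
groups}, Ann. of Math. \textbf{111} (1980), 239--251.

\bibitem{G}
T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol.
\textbf{7} (2003), 645--711.

\bibitem{HM}
L. Hesselholt and I. Madsen, \emph{On the K-theory of finite algebras
over Witt vectors of perfect fields}, Topology \textbf{36} (1997),
29--101.

\bibitem{HKR}
M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, \emph{Generalized group
characters and complex oriented cohomology theories}, J. Amer. Math. Soc.
\textbf{13} (2000), 553--594.

\bibitem{HS}
M. Hovey and N.~P. Strickland, \emph{Morava K-theories and localisation},
Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem{Kr}
T. Kragh, \emph{Orientations on 2-vector bundles and determinant gerbes},
Math. Scand. \textbf{113} (2013), 63--82.

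\bibitem{MNN}
A. Mathew, N. Naumann and J. Noel, \emph{On a nilpotence conjecture of
J.~P. May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem{MQR}
J.~P. May, with contributions by F. Quinn, N. Ray and J. Tornehave,
\emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes
in Math. 577, Springer, 1977.

\bibitem{MSV}
J. McClure, R. Schw\"anzl and R. Vogt, \emph{$THH(R)\cong R\otimes S^1$
for $E_\infty$ ring spectra}, J. Pure Appl. Algebra \textbf{121} (1997),
137--159.

\bibitem{NS}
T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta
Math. \textbf{221} (2018), 203--409.

\bibitem{O}
R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc.
Lecture Note Ser. 132, Cambridge University Press, 1988.

\bibitem{Q}
D. Quillen, \emph{On the cohomology and K-theory of the general linear
groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

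\bibitem{R}
C. Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology
operation}, J. Amer. Math. Soc. \textbf{19} (2006), 969--1014.

\bibitem{S}
C. Schlichtkrull, \emph{Units of ring spectra and their traces in
algebraic K-theory}, Geom. Topol. \textbf{8} (2004), 645--673.

\bibitem{W1}
F. Waldhausen, \emph{Algebraic K-theory of spaces, a manifold approach},
in: Current trends in algebraic topology, Part 1, CMS Conf. Proc. 2
(1982), 141--184.

\bibitem{W2}
F. Waldhausen, \emph{Algebraic K-theory of spaces, concordance, and
stable homotopy theory}, in: Algebraic topology and algebraic K-theory,
Ann. of Math. Stud. 113 (1987), 392--417.

\end{thebibliography}

\end{document}
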